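\documentclass[onecolumn,english]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Ot}{\widetilde O}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Locating the flocking phase transition by regression uncertainty: universal shape and precision of the valley}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a neural network is trained to reconstruct the noise level of the Vicsek model from snapshots, the spread of its outputs has been observed to form a valley at the flocking transition. We prove this for the Bayes-optimal network and $N$ globally coupled particles with vectorial noise, and we determine the precision of the method. The steady state has a sharp first-order transition. On a fine training grid the valley lies within $(\ln N)^{C}/N$ of it, although the regression uncertainty next to the transition is of order $N^{-1/2}$ or larger. The shape of the valley follows from two conditions that involve neither detailed balance nor the particular model. Under these conditions the uncertainty falls along a universal curve to about $0.43$ of its value inside the phase. If both phases satisfy the conditions, their coexistence adds a narrow peak inside the valley. The minimum of the uncertainty therefore need not coincide with the maximum of the response function. All results are analytical and concern large $N$. For short-range flocking the two conditions remain unverified.
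\end{abstract}

\maketitle

\section{Introduction}

Artificial neural networks (ANNs) have become a common tool for finding phase transitions in raw configurations. The best known schemes, ``learning with blanking'' and ``learning by confusion'', train classifiers \cite{CM,NLH}. A network can also be trained on the inverse statistical problem (ISP), in which it must return the control parameter that produced a configuration. Sch\"afer and L\"orch located transitions from the mean of such predictions \cite{SL}. Guo and He used their standard deviation $U$ and called the approach ``learning from regression uncertainty'' (LFRU) \cite{GH}. For continuous equilibrium transitions they argued that $U$ is smallest exactly where the response function is largest.

Guo, Ai and He \cite{GAH} applied LFRU to a first-order transition far from equilibrium, that of the Vicsek model with vectorial noise \cite{Vicsek,GC}. For $N=2048$ particles with short-range interactions, they found an M-shaped dependence of $U$ on the noise level $\eta$. Its valley, at $0.63\pm0.01$, agreed with the jump of the order parameter at $0.626\pm0.006$. This numerical finding leaves open why the valley forms, whether it converges to the transition, and how fast.

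The existing theory does not settle these questions. The optimal network is known to be the posterior mean \cite{ASZL,AS}. Arnold \emph{et al.} \cite{ALHS} showed that the slope of the mean prediction divided by $U$ is a lower bound on the square root of the Fisher information, but such an inequality does not fix the position of an extremum. Issa and Scalettar \cite{IS} recently derived an exact condition for the peak of learning by confusion, and related that peak to the Fisher maximum in equilibrium. On the physical side, the $N=\infty$ map of the globally coupled Vicsek model is known to be bistable over an interval of noise levels \cite{Pimentel,CK}. The map alone does not say where in this interval the steady state changes phase.

In this work we prove that the steady state of the globally coupled model switches at a single noise level $\eta_c$ (Theorem~\ref{thm:sharp}). We compute $U$ for any phase that satisfies two statistical conditions and obtain a universal profile (Theorem~\ref{thm:profile}). We then show that the valley locates the flocking transition to order $1/N$, up to logarithms (Theorem~\ref{thm:valley}). To our knowledge this is the first convergence theorem for LFRU.

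The mechanism is that a snapshot reveals its phase, so a first-order transition acts on the regression like an edge of the training range. That true edges lower $U$ was observed in Ref.~\cite{GH}, and that predictions are biased toward the interior of a phase underlies Ref.~\cite{SL}. The proofs adapt three classical ideas: the comparison of escape barriers \cite{FW,Kifer}, Le Cam's Gaussian approximation of statistical experiments \cite{LY}, and Katz's estimator of a normal mean restricted to a half-line \cite{Katz}.

\section{Flocking phase transition and the inverse statistical problem of globally coupled particles}

Throughout, $\ell=\ln N$ and $N$ is large. Positive constants $c,C$ may change from line to line. They do not depend on $N$, and they are uniform for $\eta$ in a fixed compact subset of $(0,\infty)$. We write $\Ot(x)$ for $O(x\ell^{C})$. A quantity is \emph{negligible} if it is $O(N^{-k})$ for every $k$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. Distances between laws are in total variation. The standard normal density and distribution function are $\phi$ and $\Phi$.

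\subsection{System and model}

Consider $N$ particles that move at constant speed along unit headings $\bm n_i$ in a periodic square. When the interaction radius covers the square, the Vicsek rule with vectorial noise is
\begin{equation}
\bm n_i(t+1)=\frac{\bm m(t)+\eta\,\bm\xi_i(t)}{|\bm m(t)+\eta\,\bm\xi_i(t)|},\qquad \bm m=\frac1N\sum_{j=1}^N\bm n_j ,
\label{eq:model}
\end{equation}
where the $\bm\xi_i(t)$ are independent uniform unit vectors. A \emph{steady state} $P_\eta$ is a rotation-invariant stationary law of the headings, together with independent uniform positions. One exists because the chain is Feller on a compact space. Our results hold for any choice of steady states.

Put $a=|\bm m|/\eta$ and $\bm e=\bm m/|\bm m|$. Given $\bm m$, the new headings are independent, and the law of their angle $\alpha_a$ with $\bm e$ depends only on $a$. If $\bm\xi$ has angle $\varphi$, the sine rule gives $\sin(\varphi-\alpha_a)=a\sin\alpha_a$. Hence $\alpha_a$ has density
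\begin{equation}
q_a(\alpha)=\frac1{2\pi}\Big(1+\frac{a\cos\alpha}{\sqrt{1-a^2\sin^2\alpha}}\Big)\qquad(a\le1),
\label{eq:small}
\end{equation}
while for $a\ge1$ it can be represented as
\begin{equation}
\alpha_a=\arcsin(a^{-1}\sin\psi),\qquad \psi\text{ uniform on }[0,2\pi).
\label{eq:large}
\end{equation}
Let $R_a$ be the modulus of the mean of $N$ such headings. Then $a_{t+1}=R_{a_t}/\eta$ is a Markov chain on $[0,1/\eta]$.

At $N=\infty$ this chain becomes the map $a\mapsto F(a)/\eta$ of Refs.~\cite{Pimentel,CK}, where
\begin{equation}
F(a)=\E\cos\alpha_a=\begin{cases}\frac a2\,{}_2F_1(\frac12,\frac12;2;a^2),&a\le1,\\[2pt] \frac2\pi\,\mathsf E(1/a),&a\ge1,\end{cases}
\end{equation}
is increasing. Here $\mathsf K(k)$ and $\mathsf E(k)$ are the complete elliptic integrals. The nonzero fixed points solve $\Theta(a)\equiv F(a)/a=\eta$.

On $[0,1]$, $\Theta$ is a series in $a^2$ with positive coefficients and rises from $1/2$ to $2/\pi$. For $a=1/k\ge1$ we have $d\Theta/dk=\frac2\pi(2\mathsf E-\mathsf K)$, which decreases strictly in $k$ from $1$ to $-\infty$. So there is $a_*>1$ with $\Theta'>0$ on $(0,a_*)$ and $\Theta'<0$ beyond it, where $\Theta'(1)=+\infty$. Let $\eta_s=\Theta(a_*)\approx0.67$. For $\eta<\eta_s$ there is a stable flocking fixed point $a_o(\eta)>a_*$. For $\eta>1/2$ the fixed point $0$ is stable. For $1/2<\eta<\eta_s$ an unstable fixed point $a_u(\eta)<a_*$ separates the two.

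\begin{theorem}[Sharp transition]\label{thm:sharp}
There are $\eta_c\in(1/2,\eta_s)$ and $K_0>0$ such that, with $\kappa=K_0\ell^2/N$, the following holds w.o.p.\ in the steady state:
\[
|a-a_o(\eta)|\le \frac{C\ell^{2/3}}{\sqrt N}\quad\text{if }\eta\le\eta_c-\kappa,\qquad\quad a\le \frac{C\ell^{2/3}}{\sqrt N}\quad\text{if }\eta\ge\eta_c+\kappa .
\]
In the window $|\eta-\eta_c|<\kappa$, w.o.p.\ one of the two bounds holds.
\end{theorem}

The order parameter $|\bm m|$ thus jumps at $\eta_c$ by $F(a_o)>2/\pi$. The proof is in Appendices~\ref{app:step} and \ref{app:sharp}, where $\eta_c$ is identified as the point at which two escape barriers cross.

\subsection{Machine learning}

The training labels form a uniform grid $\Gamma$ on $[\eta_1,\eta_2]$, with $\eta_1<\eta_c<\eta_2$. We assume that its spacing satisfies $N^{-\gamma'}\le\Delta\eta\le N^{-\gamma}$ for fixed $\gamma'\ge\gamma>1/2$. The input is one snapshot $x$ of all positions and headings, with density $p_\eta(x)$. The mean squared error is minimized by \cite{ASZL,AS}
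\begin{equation}
\eta_R(x)=\frac{\sum_{\eta\in\Gamma}\eta\,p_\eta(x)}{\sum_{\eta\in\Gamma}p_\eta(x)} .
\end{equation}
The regression uncertainty $U(\eta)$ is the standard deviation of $\eta_R$ under $P_\eta$.

An actual ANN $f$ gives a curve $\widehat U$ with $|\widehat U(\eta)-U(\eta)|\le[\E_\eta(f-\eta_R)^2]^{1/2}$, by the triangle inequality. Theorem~\ref{thm:valley} allows for such errors.

\subsection{Inverse statistical problem}

The next definition applies to any family of laws $P_\eta$ and any $\kappa=\Ot(1/N)$. We call the phase below $\eta_c$ \emph{regular} if there are a statistic $Y(x)\in\mathbb R\cup\{\infty\}$ and a positive Lipschitz function $\sigma$ on $[\eta_1,\eta_c]$, independent of $N$, with the following two properties.

\begin{itemize}
\item[(A)] \emph{A snapshot reveals its phase.} For every $\eta$, w.o.p.\ either $Y=\infty$ or $|Y-\eta|\le\ell/\sqrt N$. Moreover, $Y$ is finite w.o.p.\ for $\eta\le\eta_c-\kappa$ and infinite w.o.p.\ for $\eta\ge\eta_c+\kappa$.

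\item[(B)] \emph{Within the phase, a snapshot is equivalent to one Gaussian measurement of $\eta$.} For every $\eta_0\le\eta_c-\kappa$ there is a Markov kernel $\mathcal K$ from $\mathbb R$ to snapshots with this property. Let $\eta\le\eta_c-\kappa$ and $|\eta-\eta_0|\le3\ell/\sqrt N$. Draw $y\sim\mathcal N(\eta,\sigma(\eta_0)^2/N)$ and then $x\sim\mathcal K(y,\cdot)$. Then the law of $x$ is within $\Ot(N^{-1/2})$ of $P_\eta$, and $|Y(x)-y|=\Ot(1/N)$ except with probability $\Ot(N^{-1/2})$.
\end{itemize}

The network is not told $Y$, $\sigma$ or $\eta_c$. They are used only in the analysis.

\begin{proposition}\label{prop:vicsek}
(a) The flocking phase of Eq.~\eqref{eq:model} is regular, with
\begin{equation}
\sigma(\eta)^2=\frac1{a^2}\Big(1-\frac1{2a^2}-\eta^2a^2\Big)\frac{\eta-F'(a)}{\eta+F'(a)},\qquad a=a_o(\eta).
\label{eq:sigma}
\end{equation}
(b) In the disordered phase, $U(\eta)\ge c$ for all $\eta\in\Gamma$ with $\eta\ge\eta_c+\kappa$.
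\end{proposition}

Appendix~\ref{app:reg} proves this and gives the limit of $U$ in case (b).

\section{Extraction of the critical noise level}

\subsection{Universal shape of the valley}

Let $Z$ be standard normal, $\zeta=\phi/\Phi$ and $M(x)=x+\zeta(x)$. The function $M$ is Katz's estimator \cite{Katz}, the mean of $\mathcal N(x,1)$ conditioned to be positive. For $t\ge0$ define
\begin{equation}
B(t)=\E\,\zeta(t+Z),\qquad G(t)^2=\Var M(t+Z)=1-tB(t)-B(t)^2 .
\label{eq:G}
\end{equation}
The last equality follows from $\zeta'(x)=-\zeta(x)[x+\zeta(x)]$ and Gaussian integration by parts, which give $\E[2Z\zeta+\zeta^2]=-tB(t)$.

Sampford's inequalities state that $-1<\zeta'<0$ and $\zeta''>0$ \cite{Sampford}. Thus $M$ and $M'$ are both strictly increasing, and
\[
(G^2)'(t)=2\operatorname{Cov}[M(t+Z),M'(t+Z)]>0 .
\]
Hence $G(0)>0$, $G'>0$ on $[0,\infty)$, and $G(\infty)=1$.

The integrals $B(0)=\int\phi^2/\Phi\approx0.903$ and $B'(0)=\int z\phi^2/\Phi\approx-0.596$ reduce to tabulated moments of normal record values \cite{BC}. They give $G(0)\approx0.43$ and $G'(0)\approx0.20$. The proofs do not use these decimals.

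\begin{theorem}[Universal profile]\label{thm:profile}
Suppose that the phase below $\eta_c$ is regular. For $\eta\in\Gamma$ with $\eta\le\eta_c-\kappa$, put $t=\sqrt N\min(\eta-\eta_1,\eta_c-\eta)/\sigma(\eta)$. Then, uniformly,
\begin{equation}
U(\eta)=\frac{\sigma(\eta)}{\sqrt N}\,G(t)+\Ot\Big(\frac1N+\Delta\eta\Big).
\label{eq:profile}
\end{equation}
If $\eta$ is nearer to $\eta_c$ than to $\eta_1$, then $\E_\eta\eta_R-\eta=-\sigma(\eta)B(t)/\sqrt N$, with an error of the same order.
\end{theorem}

\begin{proof}
Fix such a label $\eta_0$ nearer to $\eta_c$ than to $\eta_1$. The other case is the mirror image, with $\eta_1$ as the edge. Set $s=\sigma(\eta_0)/\sqrt N$ and
\[
h=\frac{\eta-\eta_0}s,\qquad z=\frac{y-\eta_0}s,\qquad \delta=\frac{\Delta\eta}s,\qquad H=\frac{3\ell}{\sigma(\eta_0)},\qquad \varepsilon=N^{-1/2}+\delta .
\]
Let $J$ be the set of labels with $|h|\le H$ and $\eta<\eta_c+\kappa$. Let $J'\subset J$ consist of those with $\eta\le\eta_c-\kappa$.

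\emph{Step 1: labels outside $J$.} By (A), the event $|Y-\eta_0|\le\ell/\sqrt N$ holds w.o.p.\ at $\eta_0$ and has negligible probability at each label outside $J$. For those labels $\int\min(p_\eta,p_{\eta_0})$ is therefore negligible. The posterior weight of $\eta$ is at most $\min(1,p_\eta/p_{\eta_0})$, and $|\Gamma|$ is polynomial in $N$. So the posterior mass outside $J$ has negligible mean under $P_{\eta_0}$. Up to a negligible error in $L^2(P_{\eta_0})$, we may replace $(\eta_R-\eta_0)/s$ by
\[
f(x)=\frac{\sum_Jh\,p_h(x)}{\sum_Jp_h(x)},\qquad |f|\le H ,
\]
where $0/0$ is read as $0$.

\emph{Step 2: Gaussian comparison.} Consider two finite measures. Under $\mu$, each $h\in J$ has mass $\delta$ and $x\sim P_h$. Under $\nu$, each $h\in J'$ has mass $\delta$, $z\sim\mathcal N(h,1)$, and $x$ is drawn from the kernel in (B). The labels in $J\setminus J'$ have total mass $\Ot(\varepsilon)$. Hence, by (B), the $(h,x)$ marginal of $\nu$ is within $\Ot(\varepsilon)$ of $\mu$.

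We have $f=\E_\mu[h|x]$. Put $\tilde f=\E_\nu[h|x]$ and $g=\operatorname{sign}(\tilde f-f)$. Then
\[
\int|\tilde f-f|\,d\nu=\int(h-f)\,g\,d(\nu-\mu)=\Ot(\varepsilon).
\]
Next let $f_\delta(z)=\E_\nu[h|z]$. It is bounded by $H$, and its derivative is a posterior variance and so is at most $H^2$. By the last part of (B), $f_\delta(z)$ is therefore within $\Ot(\varepsilon)$ in $L^1(\nu)$ of a function of $x$ alone. Since $h\to z\to x$ is a Markov chain, $\tilde f=\E_\nu[f_\delta(z)|x]$. Conditional expectation is an $L^1$ contraction, so $\int|\tilde f-f_\delta|\,d\nu=\Ot(\varepsilon)$. Altogether,
\begin{equation}
\int|f(x)-f_\delta(z)|\,d\nu=\Ot(\varepsilon).
\label{eq:L1}
\end{equation}

\emph{Step 3: from the average to the label $h=0$.} The set $J'$ contains all grid points in $[-1/\ell,0]$. For $|z|\le H/3$ the $z$ marginal of $\nu$ thus obeys
\begin{equation}
\delta\sum_{J'}\phi(z-h)\ge c\,\phi(z)/\ell .
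\label{eq:dom}
\end{equation}
The event $|Z|>H/3$ is negligible. So Eq.~\eqref{eq:L1} also holds when $\nu$ is replaced by the law of $(z,x)$ at $h=0$. By (B), the first two moments of $f$ under $P_{\eta_0}$ equal those of $f_\delta(Z)$ up to $\Ot(\varepsilon)$.

\emph{Step 4: sums to integrals.} Let $|z|\le H/3$. The weight $\phi(z-h)$ has logarithmic derivative $O(\ell)$ on $|h|\le H$. Replacing the sums in $f_\delta$ by integrals therefore changes $f_\delta$ by $\Ot(\varepsilon)$. For the same reason, so does moving the limits of integration by $\Ot(\varepsilon)$ to $-H$ and $\min(t,H)$. By Eq.~\eqref{eq:dom}, the region $|h|>H$ has negligible relative weight. Hence $f_\delta(z)$ is within $\Ot(\varepsilon)$ of the mean of $\mathcal N(z,1)$ conditioned on $(-\infty,t]$, which is $t-M(t-z)$.

At $z=Z$ this variable has mean $-B(t)$ and variance $G(t)^2\ge G(0)^2>0$. Multiplying by $s$ proves both claims.
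\end{proof}

Equation~\eqref{eq:profile} describes one hill of the M. The curve starts low at $\eta_1$, rises to $\sigma/\sqrt N$, and drops by the factor $G(0)$ as $\eta$ approaches the transition window. Its leading term reaches $\eta_c$ with limiting slope $-G'(0)$, whatever the model. This slope is nonzero, which makes the position of the valley far more precise than its width $N^{-1/2}$.

\subsection{Position of the valley}

As in Ref.~\cite{GAH}, we seek the nontrivial minimum and exclude the outer leg of the M. Fix any $\eta_3\in(\eta_1,\eta_c)$ such that $\sigma(\eta)>G(0)\sigma(\eta_c)$ on $[\eta_3,\eta_c]$. Such a point exists because $G(0)<1$, and it does not depend on $N$.

\begin{theorem}[Precision of LFRU]\label{thm:valley}
For the model \eqref{eq:model} there is $c>0$ with the following property. Let $\widehat U$ be any curve with $\max_\Gamma|\widehat U-U|\le\delta_U\le c/\sqrt N$. Then every minimizer $\tilde\eta_c$ of $\widehat U$ on $\Gamma\cap[\eta_3,\eta_2]$ satisfies
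\begin{equation}
|\tilde\eta_c-\eta_c|\le C\delta_U+\Ot\Big(\frac1N+\Delta\eta\Big).
\end{equation}
In particular, the optimal network with $\Delta\eta\le1/N$ gives $|\tilde\eta_c-\eta_c|\le(\ln N)^C/N$.
\end{theorem}

\begin{proof}
Let $u(\eta)=\sigma(\eta)G(t)/\sqrt N$. Choose $t_0$ so large that $G(t_0)\min_{[\eta_3,\eta_c]}\sigma>G(0)\sigma(\eta_c)$. For $t\ge t_0$ this gives $u(\eta)-u(\eta_c)\ge c'/\sqrt N$ for some $c'>0$. For $t\le t_0$ we have $G(t)-G(0)\ge t\min_{[0,t_0]}G'$, whereas $\sigma(\eta)-\sigma(\eta_c)=O(t/\sqrt N)$. After decreasing $c'$,
\begin{equation}
u(\eta)-u(\eta_c)\ge c'\min(\eta_c-\eta,\,N^{-1/2})\qquad\text{on }[\eta_3,\eta_c].
\label{eq:cusp}
\end{equation}

Write $\epsilon=\Ot(1/N+\Delta\eta)$, which is $o(N^{-1/2})$. By Theorem~\ref{thm:profile} and Proposition~\ref{prop:vicsek}(a), the last label below $\eta_c-\kappa$ has $\widehat U\le u(\eta_c)+\delta_U+\epsilon$. By Proposition~\ref{prop:vicsek}(b), no minimizer can then lie at or above $\eta_c+\kappa$. A minimizer in the window satisfies the claim. For one at or below $\eta_c-\kappa$, Eqs.~\eqref{eq:profile} and \eqref{eq:cusp} give
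\[
c'\min(\eta_c-\tilde\eta_c,\,N^{-1/2})\le2\delta_U+2\epsilon .
\]
Taking $c=c'/4$ completes the proof.
\end{proof}

\subsection{Coexistence of two regular phases}\label{sec:two}

Suppose now that the phase above $\eta_c$ satisfies the mirror images of (A) and (B). Theorem~\ref{thm:profile} then describes both hills of the M. Let $\sigma_\pm$ be the two values of $\sigma$ at $\eta_c$, and let $\eta_\pm$ be the labels adjacent to the window on either side.

\begin{proposition}\label{prop:peak}
Let $\Delta\eta\le1/N$, and let $\eta$ be a label in the window. Assume that w.o.p.\ one of the two statistics $Y$ is finite, and that $P_\eta$ is within $\Ot(N^{-1/2})$ of $wP_{\eta_-}+(1-w)P_{\eta_+}$. Then
\begin{equation}
NU(\eta)^2=G(0)^2\big[w\sigma_-^2+(1-w)\sigma_+^2\big]+w(1-w)B(0)^2(\sigma_-+\sigma_+)^2+\Ot(N^{-1/2}).
\end{equation}
For $w=1/2$ and $\sigma_-=\sigma_+=\sigma$, the leading term is exactly $\sigma^2$.
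\end{proposition}

\begin{proof}
The argument of Step 1 shows that $|\eta_R-\eta_c|\le4\ell/\sqrt N$ w.o.p.\ under $P_\eta$ and under $P_{\eta_\pm}$. The first two moments of $\sqrt N(\eta_R-\eta_c)$ thus equal those of the mixture up to $\Ot(N^{-1/2})$. By Theorem~\ref{thm:profile}, the two components have means $\pm\sigma_\pm B(0)$ and variances $\sigma_\pm^2G(0)^2$, to the same accuracy. The law of total variance gives the formula. The last claim follows from $G(0)^2+B(0)^2=1$.
\end{proof}

An example is the Curie--Weiss magnet, with weight $\exp[N(\beta m^2/2+\eta m)]$, $\beta>1$, and a field $\eta\in[-1,1]$. Take $\eta_c=0\in\Gamma$ and $\kappa=\ell^2/N$. For $|\eta|\ge\kappa$, the sign of the magnetization $m$ is that of $\eta$ w.o.p.

By Stirling's formula, the law of $m$ within a well is within $\Ot(N^{-1/2})$ of a discretized Gaussian. Its mean $m_0$ solves $\operatorname{artanh}m_0-\beta m_0=\eta$, and its variance is $\chi/N$, where $\chi^{-1}=(1-m_0^2)^{-1}-\beta>0$. Put $Y=\operatorname{artanh}m-\beta m$ for $-1<m<0$, and $Y=\infty$ otherwise. Let $\mathcal K$ invert the linearization of $Y$, round to an allowed value of $m$, and draw a uniform configuration with that magnetization. This verifies (A) and (B) with $\sigma^2=1/\chi$.

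By spin-flip symmetry, the other phase is regular too, and Proposition~\ref{prop:peak} applies at $\eta=0$ with $w=1/2$. Therefore
\begin{equation}
U(0)/U(\eta_\pm)\longrightarrow1/G(0)\approx2.3 .
\label{eq:CW}
\end{equation}
The valley contains a peak of width $\Ot(1/N)$ at the coexistence point.

\section{Comparison}

\subsection{Efficiency}

In the flocking phase, one snapshot determines $\eta$ only to order $N^{-1/2}$. Theorem~\ref{thm:valley} shows that the curve of a single optimal regressor nevertheless determines $\eta_c$ to order $1/N$, up to logarithms. Reaching this rate requires a grid and a measured curve of matching accuracy. We do not bound the training effort needed for that.

The relative depth of the valley also persists as $N\to\infty$. Learning by confusion behaves differently. By (A), for every trial point $\eta'<\eta_c$ the rule ``$Y<\eta'$'' has accuracy $1-\Ot(N^{-1/2})$. The flocking half of the optimal W-shaped curve thus flattens, and its peak must be read from the small residual error.

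\subsection{Requirement on prior physical knowledge}

Theorem~\ref{thm:valley} needs a search interval of fixed length and no phase labels. Learning with blanking needs phase labels, and a small training error does not determine its answer. Indeed, take any $\eta'$ strictly between the low-noise training block and $\eta_c$. By (A), the rule ``$Y<\eta'$'' has negligible error on both training blocks. Its confidence curves nevertheless cross at $\eta'+O(\ell/\sqrt N)$, inside the flocking phase.

\subsection{Interpretation via conventional notions of physics}

Inside a phase, $U\simeq\sigma/\sqrt N$ reflects a response function, as proposed in Ref.~\cite{GH}. For the magnet it equals $(N\chi)^{-1/2}$. For the flock, Eq.~\eqref{eq:sigma} is $N\Var(a)/(da_o/d\eta)^2$ to leading order, a fluctuation divided by a squared response. This supplies, for global coupling, the nonequilibrium relation that Ref.~\cite{GAH} anticipated.

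The first-order valley has another origin. The function in Eq.~\eqref{eq:sigma} is smooth at $\eta_c$, and the dip comes entirely from the factor $G$, that is, from cutting off the posterior at the phase boundary. In the magnet, the susceptibility and the Fisher information are largest at $\eta=0$, by the Griffiths--Hurst--Sherman inequality \cite{GHS}. By Eq.~\eqref{eq:CW}, $U$ is not smallest there. The exact coincidence argued in Ref.~\cite{GH} for continuous transitions thus does not extend to first-order ones.

\section{Conclusions}

For the globally coupled Vicsek model with vectorial noise, the valley of the optimal regression uncertainty converges to the flocking transition at rate $1/N$, up to logarithms. Its shape is given by the function $G$, which is shared by every regular phase that ends in a first-order transition. The depth $0.43$, the slope $0.20$ and the coexistence peak are predictions that trained networks can test. We have not treated short-range flocking, where travelling bands form, or the effect of pixelating the input. Theorem~\ref{thm:profile} applies in those settings whenever (A) and (B) can be established.

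\appendix

\section{Estimates for one time step}\label{app:step}

Here $a$ lies in a fixed bounded interval. Hoeffding's inequality, applied to each component of the mean heading, gives
\begin{equation}
\Pr(|R_a-F(a)|>s)\le4e^{-Ns^2/4}.
\label{eq:hoeff}
\end{equation}
Call a step \emph{quiet} if $|R_a-F(a)|\le\ell^{2/3}/\sqrt N$. Polynomially many steps are all quiet w.o.p.

For a heading $\bm n$ with angle $\alpha_a$, let $\Lambda_a(\bm k)=\ln\E e^{\bm k\cdot\bm n}$. For unit vectors $\bm u$, define
\[
I_{\bm u}(a,r)=\sup_{\lambda\ge0}[\lambda r-\Lambda_a(\lambda\bm u)],\qquad
I^+(a,r)=\min_{\bm u}I_{\bm u}(a,r),\qquad I^-(a,r)=I_{-\bm e}(a,-r).
\]
The density of $\alpha_a$ at $\alpha$ is at least that at $\pi-\alpha$ when $\cos\alpha\ge0$. Reflecting a backward $\bm u$ to the front therefore cannot decrease $\Lambda_a(\lambda\bm u)$. So the minimum may be restricted to $\bm u\cdot\bm e\ge0$.

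\begin{lemma}\label{lem:step}
Let $r>0$ and $D=\pm[r-F(a)]$.
\begin{enumerate}
\item[(i)] $\Pr(R_a\ge r)\le Ne^{-NI^+(a,\,r\cos(\pi/N))}$ and $\Pr(R_a\le r)\le e^{-NI^-(a,r)}$.
\item[(ii)] $I^+$ is nonincreasing in $a$ and nondecreasing in $r$, and the opposite holds for $I^-$. Moreover, $I^+/r$ is nondecreasing in $r$, and $I^-/(1-r)$ is nonincreasing in $r<1$.
\item[(iii)] $I^\pm=0$ for $D\le0$, and $I^\pm\ge D^2/2$ for $D\ge0$. There is $c_0>0$ such that $I^\pm\le CD^2$ for $0\le D\le c_0$.
\item[(iv)] Suppose $I^\pm(a,r)\le C_0$ and, for the lower sign, $r\ge1/C_0$. Then $\Pr(\pm R_a\ge\pm r)\ge N^{-C}e^{-NI^\pm(a,r)}$, with $C$ depending on $C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $\bm m$ denotes the mean of the new headings.

(i) If $R_a\ge r$, then $\bm u\cdot\bm m\ge r\cos(\pi/N)$ for one of $N$ equally spaced directions. If $R_a\le r$, then $\bm e\cdot\bm m\le r$. Apply Chernoff's bound in both cases.

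(ii) Monotonicity in $r$ is immediate. The ratio statements follow from convexity in $r$, since $I_{\bm u}(a,0)=0$ for $\bm u\cdot\bm e\ge0$ and $I^-(a,1)=0$.

For fixed $\bm\xi$, $\cos\alpha_a$ is nondecreasing in $a$. This proves the monotonicity in $a$ of $I^-$ and of $I_{\bm e}$. For $a\le1$, $q_a$ is nonincreasing in $|\alpha|$, so the rearrangement inequality gives $I^+(a,r)=I_{\bm e}(a,r)$. For $a'\ge a$ it follows that $I^+(a',r)\le I_{\bm e}(a',r)\le I^+(a,r)$.

For $1\le a\le a'$, use Eq.~\eqref{eq:large} with common $\psi_i$. Then
\[
|\alpha_i-\alpha_j|=\Big|\int_{\sin\psi_j}^{\sin\psi_i}\frac{ds}{\sqrt{a^2-s^2}}\Big|\le\pi
\]
is nonincreasing in $a$. Since $R_a^2=N^{-2}\sum_{ij}\cos(\alpha_i-\alpha_j)$, we get $R_a\le R_{a'}$. Hence $\Pr_a(\bm u\cdot\bm m\ge r)\le\Pr(R_{a'}\ge r)$ for every $N$. By Cram\'er's theorem \cite{DZ}, the left side decays at rate $I_{\bm u}(a,r)$. By (i) and the lower semicontinuity of $I^+$, the right side decays at rate at least $I^+(a',r)$. Minimizing over $\bm u$ proves the claim.

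(iii) The first claim is Jensen's inequality along $\pm\bm e$, and the second is Hoeffding's lemma. For the third, note that the variance of $\cos\alpha_a$ under exponential tilts with $|\lambda|\le1$ is bounded below, by compactness.

(iv) Tilt each heading by $e^{\lambda\bm u\cdot\bm n}$, with the optimal $\lambda$ and direction $\bm u$. The relative entropy of this tilt is $I^\pm$. The relative entropy of a tilt is continuous in $(a,\bm u)$. It increases to infinity with $\lambda$, because $\bm u\cdot\bm n$ has no atoms, and by Dini's theorem it does so uniformly. So $\lambda$ is bounded in terms of $C_0$, and the tilted variance is bounded below.

Under the tilted law, $\bm u\cdot\bm n$ has mean $r_*\ge\pm r$, with equality if $\lambda>0$. By the Berry--Esseen theorem, the event
\[
2C_0\ell/N\le\bm u\cdot\bm m-r_*\le4C_0\ell/N
\]
has tilted probability at least $N^{-1/2}$. On this event, the density of the original law with respect to the tilted one is at least $N^{-C}e^{-NI^\pm}$. For the upper sign the event implies $R_a\ge r$.

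For the lower sign, also require that the squared component of $\bm m$ transverse to $\bm e$ be at most $2\ell/N$. By symmetry and Hoeffding's inequality, this fails with tilted probability at most $2/N$. On the intersection, $R_a^2\le(r-2C_0\ell/N)^2+2\ell/N\le r^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

The usual barrier estimates \cite{FW,Kifer} carry errors $e^{o(N)}$, which are too large for our purpose. We obtain errors $e^{O(\ell^2)}$ by showing that only escape paths with $O(\ell)$ steps matter.

\subsection{Barriers and the definition of $\eta_c$}

For $1/2<\eta<\eta_s$, the $+$ barrier is $[0,a_u]$, crossed upward. The $-$ barrier is $[a_u,a_o]$, crossed downward. A \emph{path} is a strictly monotone sequence $b_0,\dots,b_n$ from the entrance of a barrier to its exit. Its \emph{cost} is $\sum_kI^\pm(b_k,\eta b_{k+1})$, and $V^\pm(\eta)$ is the infimum of the costs.

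Let $g(a)=|F(a)-\eta a|$. A step $b\to b'$ of a path has $D=g(b)+\eta|b'-b|$. Uniformly for $\eta$ in compact subsets of $(1/2,\eta_s)$, there is $c_1>0$ such that
\begin{equation}
I^\pm(b,\eta b')\ge D^2/2,\qquad\quad I^\pm(b,\eta b')\le CD^2\quad\text{if }|b'-b|\le c_1 .
\label{eq:cost}
\end{equation}
In view of Lemma~\ref{lem:step}(iii), we only need to check that short steps have bounded cost. We have $I^\pm(b,r)\le-\ln\Pr(\pm\cos\alpha_b>\pm r)$. For the upper sign this probability is positive, because $\eta b'\le F(a_u)<1$. For the lower sign it is positive for small $c_1$, because $\operatorname{ess\,inf}\cos\alpha_b\le b/2<\eta b'$. Here we used $\sqrt{1-b^{-2}}\le b/2$ for $b\ge1$. Compactness makes the bound uniform.

Thus $V^\pm\le C$ on compact sets. Also $V^\pm\ge c$ there, because the step that crosses the midpoint of a barrier has $D\ge c$.

As $\eta$ increases, the $+$ barrier grows and the $-$ barrier shrinks. By Lemma~\ref{lem:step}(ii), clipping a path to a subinterval does not increase its cost. It follows from the same lemma that $V^+$ is nondecreasing in $\eta$ and $V^-$ is nonincreasing. The $+$ barrier shrinks to a point as $\eta\downarrow1/2$, and the $-$ barrier does so as $\eta\uparrow\eta_s$. By Lemma~\ref{lem:step}(iii), the corresponding costs tend to zero. Hence
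\begin{equation}
\eta_c=\sup\{\eta\in(1/2,\eta_s):V^+(\eta)<V^-(\eta)\}
\end{equation}
lies in $(1/2,\eta_s)$. We have $V^+<V^-$ below $\eta_c$ and $V^+\ge V^-$ above it.

\subsection{Short paths}

Fix a reference level $\eta'$ in a small neighborhood of $\eta_c$. From now on the barriers, $g$, the costs and $V^\pm$ refer to $\eta'$. Near each fixed point, $|F'-\eta'|$ is bounded below. So $g$ is locally monotone on either side of each fixed point, and it is at least $c$ times the distance to the nearest one.

Put $d=\ell/\sqrt N$, and \emph{trim} each barrier to the interval on which $g\ge d$. The new entrances and exits are within $Cd$ of the old ones. They satisfy
\[
d\le a^+_{\rm in}<a^+_{\rm out}<a_u<a^-_{\rm out}<a^-_{\rm in}<a_o .
\]

\begin{lemma}\label{lem:paths}
Some path across the trimmed barrier has $O(\ell)$ steps and cost at most $V^\pm+1/N$. Every path across it with $n$ steps costs at least $V^\pm-Cd^2+cd^2\max(0,n-C\ell)$.
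\end{lemma}

\begin{proof}
Near the two ends, cut the trimmed barrier at the points where $g=2^jd$. Cut the remaining middle part into boundedly many short pieces. This gives $O(\ell)$ cells. In cell $j$, $g$ is comparable to a number $g_j\ge d$, and the length of the cell is at most $\min(c_1,Cg_j)$.

Suppose that a path has $n_j$ points in cell $j$. By Eq.~\eqref{eq:cost}, the steps between them cost at least $c(n_j-1)g_j^2$. A single step from the first to the last costs at most $Cg_j^2$. Delete the intermediate points whenever $n_j$ exceeds a large constant. This leaves $O(\ell)$ points and saves at least $cd^2$ for each deleted point.

Applying this to a clipped, nearly optimal path proves the first claim. Any path across the trimmed barrier extends to the full barrier by two steps of cost at most $Cd^2$. The shortened path therefore still costs at least $V^\pm-Cd^2$, which proves the second claim.
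\end{proof}

\subsection{Outside the window}

If $\eta\ge\eta_c+\kappa$, use the upper signs, set $\eta'=\eta_c+\kappa/2$, and call $[0,a^+_{\rm in}]$ \emph{home}. If $\eta\le\eta_c-\kappa$, use the lower signs, set $\eta'=\eta_c-\kappa/2$, and call $[a^-_{\rm in},\infty)$ home. In both cases $V^\pm\ge V^\mp$. Dividing $R_a$ by $\eta$ instead of $\eta'$ only moves the chain toward the home side.

\emph{Return.} From any state, the chain reaches home within $3N$ steps with probability at least
\begin{equation}
p_{\rm ret}=\exp(-NV^\mp-C\ell^2).
\label{eq:return}
\end{equation}
Consider the upper signs. A quiet step lowers $a$ by at least $d/2$ wherever $\eta'a-F(a)\ge d$. So fewer than $N$ quiet steps bring the chain below $a_o+Cd$.

Next, require the chain to be at or below each of the following points in turn: the points of the short path from $a^-_{\rm in}$ to $a^-_{\rm out}$, and then $a^+_{\rm out}$. The steps to $a^-_{\rm in}$ and to $a^+_{\rm out}$ cost at most $Cd^2$, by Lemma~\ref{lem:step}(iii). Overshooting a point does not raise the next cost, by Lemma~\ref{lem:step}(ii). Lemma~\ref{lem:step}(iv) loses a factor $N^{-C}$ in each of the $O(\ell)$ steps. Quiet steps then lead home, which gives Eq.~\eqref{eq:return}.

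For the lower signs, start from $a\ge0$. Require the chain to be at or above the points of the short $+$ path and then $a^-_{\rm out}$, and finish with quiet steps.

\emph{Escape.} Let $p_{\rm esc}$ be the supremum, over starting points at home, of the probability of reaching or passing $a^\pm_{\rm out}$ before returning home.

Inside the trimmed barrier, the drift toward home is at least $cd$. Staying there for $N^2$ steps therefore requires $\sum_t|R_{a_t}-F(a_t)|\ge cN^2d$. By Eq.~\eqref{eq:hoeff}, $\E\exp(\sqrt N|R_a-F(a)|)\le C$. So such a stay has probability at most $C^{N^2}e^{-cN^2\ell}\le e^{-N^2}$.

For faster escapes, place $O(N^2)$ mesh points in the trimmed barrier, including both ends, with gaps at most $N^{-2}$. Round each state to the next mesh point in the direction of escape, and round states beyond the exit to the exit. The successive records of the rounded chain form a path $b_0=a^\pm_{\rm in},\dots,b_n=a^\pm_{\rm out}$. For given $n$, there are at most $(CN^4)^n$ choices of the record times and values.

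Just before record $k+1$, the chain is not beyond $b_k$. It then lands at most $N^{-2}$ short of $b_{k+1}$. Put $\eta''=(\eta+\eta')/2$. Since $b_{k+1}\ge d$ and $|\eta-\eta''|\ge\kappa/4$, replacing $\eta$ by $\eta''$ absorbs both the rounding and the factor $\cos(\pi/N)$. By Lemma~\ref{lem:step}(i) and (ii), this step has conditional probability at most $N\exp[-NI^\pm(b_k,\eta''b_{k+1})]$. The ratio statements in Lemma~\ref{lem:step}(ii) give
\[
I^\pm(b_k,\eta''b_{k+1})\ge(1+c|\eta-\eta'|)\,I^\pm(b_k,\eta'b_{k+1}),
\]
where for the lower sign we use $b_{k+1}\ge a_u\ge c$. With Lemma~\ref{lem:paths}, $V^\pm\ge c$ and $Nd^2=\ell^2$, we obtain
\begin{align*}
p_{\rm esc}&\le e^{-N^2}+e^{-NV^\pm-cN|\eta-\eta'|+C\ell^2}\sum_{n\ge1}(CN^5)^n\,e^{-c\ell^2\max(0,\,n-C\ell)}\\
&\le e^{-N^2}+e^{-NV^\pm-cN|\eta-\eta'|+C'\ell^2}.
\end{align*}

\emph{Stationarity.} Run the stationary chain for $T=3N\lceil N/p_{\rm ret}\rceil=e^{O(N)}$ steps. It visits home except with probability $e^{-N}$. If it then ends at or beyond $a^\pm_{\rm out}$, an escape followed its last visit. The stationary probability of being at or beyond $a^\pm_{\rm out}$ is thus at most
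\[
e^{-N}+Tp_{\rm esc}\le2e^{-N}+\exp(-cK_0\ell^2+C\ell^2).
\]
The constants do not depend on $K_0$, so this is negligible for large $K_0$.

Hence, w.o.p., $N$ consecutive steps are quiet and stay on the home side of $a^\pm_{\rm out}$. The drift brings the chain home within $O(\sqrt N)$ of these steps. On a fixed neighborhood of home, the map $F/\eta$ reduces the distance to its fixed point, $0$ or $a_o(\eta)$, by a factor uniformly below one. This follows from compactness, since $F/\eta$ is increasing and the fixed point is linearly stable. After the remaining quiet steps the distance is $O(\ell^{2/3}/\sqrt N)$, as claimed.

\subsection{Inside the window}

Take $\eta'=\eta$, and let $\mathcal W$ be the union of small fixed neighborhoods of $0$ and $a_o$. By Eq.~\eqref{eq:hoeff}, a step leaves $\mathcal W$ with probability at most $e^{-cN}$.

From any state, the chain is in $\mathcal W$ after $N$ steps with probability at least $e^{-C\ell^2}$. Indeed, quiet steps suffice unless $a^+_{\rm out}<a<a^-_{\rm out}$. In that case one first uses a step of cost at most $Cd^2$ to reach $a^-_{\rm out}$.

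Balancing the stationary flows over $N$ steps gives $\Pr(a\notin\mathcal W)\le Ne^{-cN+C\ell^2}$. Quiet steps and contraction finish the proof as before. \qed

\section{Proof of Proposition~\ref{prop:vicsek}}\label{app:reg}

A stationary snapshot is obtained as follows. Draw $a$ from its stationary law and $\bm e$ uniformly, then draw $N$ headings from Eq.~\eqref{eq:small} or \eqref{eq:large}, and add uniform positions. Given $a$, the resulting law $Q_a$ does not depend on $\eta$.

\subsection{Condition (A)}

Let $2\hat\alpha$ be the length of the shortest arc that contains all headings. If $2\hat\alpha<\pi$, put $\hat a=1/\sin\hat\alpha$ and $Y=\Theta(\hat a)$. Otherwise put $Y=\infty$.

For $a\le1/2$ we have $q_a\ge1/(4\pi)$, so $Y=\infty$ w.o.p. For bounded $a\ge a_*$, w.o.p.\ some $\psi_i$ in Eq.~\eqref{eq:large} lies within $\ell^2/N$ of each of $\pi/2$ and $3\pi/2$. Hence
\begin{equation}
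|\hat a-a|=\Ot(N^{-2})\quad\text{w.o.p.}
\label{eq:ahat}
\end{equation}
Since $\Theta(a_o(\eta))=\eta$, Theorem~\ref{thm:sharp} gives (A).

\subsection{Condition (B)}

We use Chatterjee's second-order Poincar\'e inequality, Theorem 2.2 of Ref.~\cite{Chatterjee}. Let $X$ be a $C^2$ function of independent standard normals with finite fourth moment. Its distance from the Gaussian with the same mean and variance is at most
\[
2\sqrt5\,(\E|\nabla X|^4)^{1/4}\,(\E\|\nabla^2X\|_{\rm op}^4)^{1/4}/\Var X .
\]

Let $a\ge a_*$ be bounded, and write $\psi_i=2\pi\Phi(Z_i)$. The component $m_\parallel$ of the new mean heading along $\bm e$ is at least $\sqrt{1-a_*^{-2}}$, so $R_a$ is a smooth function of the $Z_i$. Its gradient has entries $O(1/N)$. Its Hessian has diagonal entries $O(1/N)$ and other entries $O(N^{-2})$, so its operator norm is $O(1/N)$.

Also $R_a=m_\parallel+O(m_\perp^2)$. Thus $R_a$ has mean $F(a)+O(1/N)$ and standard deviation $\tau(a)/\sqrt N+O(1/N)$, where
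\[
\tau(a)^2=\Var\cos\alpha_a=1-\frac1{2a^2}-F(a)^2>0 .
\]
It follows that the law of $R_a$ is within $O(N^{-1/2})$ of $\mathcal N(F(a),\tau(a)^2/N)$.

For $|a_t-a_o|\le\ell/\sqrt N$, one step of the chain is therefore within $\Ot(N^{-1/2})$ of one step of
\[
a_{t+1}-a_o=\rho\,(a_t-a_o)+\frac{\tau(a_o)}{\eta\sqrt N}\,Z_t,\qquad \rho=\frac{F'(a_o)}{\eta}\in(0,1).
\]
Let $\eta\le\eta_c-\kappa$. Start both chains from the steady state and couple them for $\lceil\ell^2\rceil$ steps. By Theorem~\ref{thm:sharp}, the linear chain stays in the stated range w.o.p., and it forgets its starting point up to a negligible error. So the stationary law of $a$ is within $\Ot(N^{-1/2})$ of
\begin{equation}
\mathcal N\Big(a_o,\ \frac{\tau(a_o)^2}{N[\eta^2-F'(a_o)^2]}\Big).
\label{eq:statgauss}
\end{equation}
Since $\Theta'(a_o)=[F'(a_o)-\eta]/a_o$, this variance equals $\sigma^2/[N\Theta'(a_o)^2]$, with $\sigma$ as in Eq.~\eqref{eq:sigma}.

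Define $\mathcal K(y,\cdot)=Q_{a(y)}$, where
\[
a(y)=a_o(\eta_0)+\frac{y-\eta_0}{\Theta'(a_o(\eta_0))},
\]
clipped to $[a_*,1+1/\eta_1]$. For $y$ as in (B), Taylor expansion shows that the law of $a(y)$ is within $O(\ell^2/\sqrt N)$ of Eq.~\eqref{eq:statgauss}. Applying the kernel $Q$ cannot increase this distance. Finally, Eq.~\eqref{eq:ahat} gives $Y=y+O(\ell^2/N)$ w.o.p. This proves (B) and part (a).

\subsection{The disordered phase}

It suffices to consider sequences of labels in $[\eta_c+\kappa,\eta_2]$ that converge to some $\eta$. Put $\bm W=\sqrt N\bm m$ and $\omega(\eta)=1-1/(4\eta^2)\in(0,1)$.

Near $0$ we have $F(a)\le\rho_0\eta a$ for some $\rho_0<1$. Theorem~\ref{thm:sharp} and stationarity give $\E|\bm W|^2\le\rho_0^2\,\E|\bm W|^2+1+o(1)$, so $\bm W$ is tight. By the central limit theorem, every limit law is invariant under $\bm W\mapsto\bm W/(2\eta)+\mathcal N(0,\frac12\mathbb I)$. The only such law is $\mathcal N(0,\frac1{2\omega}\mathbb I)$. Hence $|\bm W|^2$ converges in law to an exponential variable $S_\eta$ of rate $\omega(\eta)$.

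Suppose that $a\bm e=\bm A/\sqrt N$ at the preceding step, with $\bm A$ bounded. Equation~\eqref{eq:small} gives $\ln(2\pi q_a)=a\cos\alpha-\frac12a^2\cos^2\alpha+O(a^3)$. The conditional density of the snapshot with respect to the uniform law $Q_0$ is thus $\exp(\bm A\cdot\bm W-|\bm A|^2/4)+o(1)$ in $Q_0$-probability. It is also at most $Ce^{\bm A\cdot\bm W}$.

The bound $\E_{Q_0}e^{\bm k\cdot\bm W}\le e^{|\bm k|^2/4}$ makes both $e^{\bm A\cdot\bm W}$ and $e^{(1-\omega)|\bm W|^2}$ uniformly integrable. Averaging over $\bm A$, whose law tends to $\mathcal N(0,\frac1{2\omega\eta^2}\mathbb I)$, therefore gives
\begin{equation}
\Big\|\frac{dP_\eta}{dQ_0}-\omega\,e^{(1-\omega)|\bm W|^2}\Big\|_{L^1(Q_0)}\longrightarrow0 ,
\label{eq:disLR}
\end{equation}
uniformly over these labels.

Labels below the window give negligible probability to $\{Y=\infty\}$, which holds w.o.p.\ under $Q_0$. Labels inside the window have total prior weight $o(1)$. Consequently $\eta_R-f_\infty(|\bm W|^2)\to0$ in $Q_0$-probability, where
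\[
f_\infty(s)=\frac{\int_{\eta_c}^{\eta_2}\eta\,\omega(\eta)e^{-\omega(\eta)s}\,d\eta}{\int_{\eta_c}^{\eta_2}\omega(\eta)e^{-\omega(\eta)s}\,d\eta}.
\]
By Eq.~\eqref{eq:disLR} and uniform integrability, the same holds in $P_\eta$-probability. Since $\eta_R$ is bounded,
\[
U(\eta)^2\longrightarrow\Var f_\infty(S_\eta).
\]
The derivative of $f_\infty$ is minus the covariance of $\eta$ and $\omega(\eta)$ under the displayed weight, so it is strictly negative. The limit is therefore positive, and it is continuous on $[\eta_c,\eta_2]$. This proves part (b). \qed

\end{document}
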